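\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\II}{\mathrm{II}}

\title{Optimal curvature pinching and vanishing theorems on complete
locally conformally flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give the optimal form of two vanishing theorems of Dong, Lin and Wei for harmonic $p$-forms on complete, simply connected, locally conformally flat $n$-manifolds. First, for $p\neq1,n-1$, the $L^{n/2}$ norm of the Ricci tensor need only be finite, rather than small. Secondly, for $p=1,n-1$, we find the best pinching constant in every dimension $n\ge3$, together with the unique extremal metric. We do the same for the traceless Ricci tensor when the scalar curvature is nonnegative. Finally, we show that nonnegative scalar curvature alone excludes $L^2$ harmonic $p$-forms for $\frac{n+2}4\le p\le\frac{3n-2}4$, and for no other $p$ with $1\le p\le n-1$.
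\end{abstract}

\section{Introduction}

A Riemannian manifold $(M^n,g)$ is locally conformally flat (LCF) if each of its points has a neighborhood conformal to an open subset of the round sphere. The curvature of such a manifold is determined by the Ricci tensor $\Ric$, or equivalently by the scalar curvature $R$ and the traceless Ricci tensor $E=\Ric-\frac Rng$. It is therefore natural to ask how much Ricci curvature is needed to support a harmonic form. For closed LCF manifolds, vanishing theorems were found by Bourguignon \cite{Bo} and Nayatani \cite{Na}. Sharp integral pinching theorems for the Betti numbers of closed manifolds are due to Gursky \cite{Gu}, Bour and Carron \cite{BC}, and recently Wang and Wei \cite{WW}.

Let now $M$ be complete, non-compact, simply connected and LCF, and let $H^p(L^2(M))$ be its space of $L^2$ harmonic $p$-forms. In \cite{Lin}, Lin studied $H^1(L^2(M))$ under integral pinching conditions. In \cite[Theorem 4.2]{DLW}, Dong, Lin and Wei proved that if $\int_M|\Ric|^{n/2}dv$ is less than a certain non-explicit constant, then in every degree a harmonic form $\omega$ with
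\begin{equation}\label{growth}
\liminf_{r\to\infty}\frac1{r^2}\int_{B_{x_0}(r)}|\omega|^2dv=0
\end{equation}
is zero. For $R\ge0$ they obtained this conclusion in degrees $1\le p\le n-1$ under an explicit bound on $\int_M|E|^{n/2}dv$, and with no such bound when $p=n/2$ \cite[Theorems 4.3 and 4.4]{DLW}. Dung and Tien \cite{DT} gave nonlinear versions for $1$-forms. If $\int_M|\Ric|^{n/2}dv$ is merely finite, a theorem of Carron \cite{Ca2} shows that $H^p(L^2(M))$ has finite dimension. These results are based on the Bochner formula and a Sobolev inequality on $M$.

In the first part of this paper we determine exactly how much pinching is needed. For $p\ne1,n-1$ none is: it suffices that
\begin{equation}\label{H}
\int_M(|E|+R_-)^{n/2}dv<\infty,\qquad R_-=\max\{-R,0\}
\end{equation}
(Theorem \ref{thm-finite}). For $p=1,n-1$ there is a threshold. Let $\sigma_n$ be the volume of the unit sphere $\Sp^n$. We prove in Theorem \ref{thm-Ric} that the best constant in \cite[Theorem 4.2]{DLW} is
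\begin{equation}\label{An}
A_n=\frac{n}{2(n-2)}\big((n-2)\sqrt{n-1}\,\big)^{n/2}\sigma_n,\qquad n\ge3.
\end{equation}
In Theorem \ref{thm-E} we prove that the best bound for $\int_M|E|^{n/2}dv$ when $R\ge0$ is
\begin{equation}\label{Bn}
B_n=\frac{n-2}2\big(n(n-1)\big)^{n/4}\sigma_n
\end{equation}
for $n\ge4$, and $2(3/2)^{3/4}\sigma_3$ for $n=3$. In each case the only exception at the threshold, up to scaling, is one of the two-ended metrics
\begin{equation}\label{model}
g_\lambda=\cosh^{2/\lambda}(\lambda t)\,(dt^2+g_{\Sp^{n-1}})\quad\text{on }\R\times\Sp^{n-1},\qquad\lambda>0 .
\end{equation}

The proof has two steps. We first show that under \eqref{H} the manifold is conformal to a finitely punctured sphere. For domains of closed manifolds with $\Ric\in L^{n/2}$, finiteness of the complement is a theorem of Chen and Li \cite{CL}, which followed work of Carron and Herzlich \cite{CH}; see also \cite{MQ,LW}. We adapt the blow-up idea of \cite{CL} to the weaker hypothesis \eqref{H} and to a developing map that is not known to be injective. We then prove a monotonicity formula along the level sets of a harmonic function, in the spirit of \cite{CoM,AFM}. The best constants come from applying on each level set the sharp $L^2$ Michael--Simon inequality, recently established by Case and Mengesha \cite{CM}.

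Finally, we remove the hypothesis on $E$ altogether. If $R\ge0$, then $H^p(L^2(M))=\{0\}$ for $\frac{n+2}4\le p\le\frac{3n-2}4$ (Theorem \ref{thm-range}). In every other degree $1\le p\le n-1$ we give a scalar flat counterexample.

\section{Preliminaries}

Throughout, $(M^n,g)$, $n\ge3$, is a connected, complete, non-compact, simply connected LCF manifold. We write $\Phi:M\to\Sp^n$ for its developing map, which is a conformal local diffeomorphism, and we put $m=n-1$. The trace-free part of a symmetric tensor $T$ is $T^\circ$, and $\Ric_{\min}$ is the lowest eigenvalue of $\Ric$.

If $g=w^{-2}|dx|^2$ in a chart and $V=w^{-1}(\nabla^2w)^\circ$, then
\begin{equation}\label{conf}
|E|^{n/2}dv=\big((n-2)|V|\big)^{n/2}dx,\qquad R=(n-1)(2w\Delta w-n|\nabla w|^2),
\end{equation}
where the right-hand sides are Euclidean. If $R\in L^{n/2}(M)$, there is $C_s>0$ with
\begin{equation}\label{sob}
C_s\|f\|_{L^{2n/(n-2)}}^2\le\int_M|\nabla f|^2dv,\qquad f\in C_0^\infty(M);
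\end{equation}
see \cite[Section 2]{DLW}, where this is derived from \cite{SY,Ca1}.

The metrics \eqref{model} are complete. Put $K=\cosh^{-2-2/\lambda}(\lambda t)$. The planes tangent to $\Sp^{n-1}$ have curvature $K$, and the radial planes have curvature $-\lambda K$. So the Ricci eigenvalues are $-(n-1)\lambda K$ and $(n-2-\lambda)K$, the latter with multiplicity $n-1$, and
\begin{equation}\label{modelcurv}
R=(n-1)(n-2-2\lambda)K,\qquad \int K^{n/2}dv=\frac{\sigma_n}\lambda .
\end{equation}

For a hypersurface with unit normal $\nu$, let $\II=\nabla\nu$ be the second fundamental form and put
\[
k=\frac1m\operatorname{tr}\II,\qquad K_\nu=\frac{R-2\Ric(\nu,\nu)}{m(m-1)}.
\]
The next lemma is Willmore's inequality when $m=2$. For $m\ge3$ it is the hypersurface case of the sharp $L^2$ Michael--Simon inequality of Case and Mengesha \cite{CM}, who use an argument of Frank and Lieb. We include a short proof by the Alexandrov--Bakelman--Pucci method, applied on the normal bundle as in Brendle \cite{Br}.

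\begin{lemma}\label{lem-MS}
Let $\Sigma^m$, $m\ge2$, be a closed embedded hypersurface in a domain of $\R^{m+1}$ carrying a metric $g$ conformal to the Euclidean one. If $\rho>0$ is smooth on $\Sigma$ and $\int_\Sigma\rho^m=\sigma_m$, then
\[
\int_\Sigma\Big(K_\nu+k^2+\frac{m-2}m|\nabla^\Sigma\log\rho|^2\Big)\rho^{m-2}\ge\sigma_m .
\]
The inequality is strict if $\Sigma$ is disconnected.
\end{lemma}

\begin{proof}
The Gauss equation gives $m(m-1)(K_\nu+k^2)=R_\Sigma+|\II^\circ|^2$. Thus $m(m-1)$ times the left-hand side is $\int_\Sigma(R_\Sigma+|\II^\circ|^2)$ computed in the metric $\rho^2g$, and we may take $g$ to be Euclidean. If $m=2$, apply Willmore's inequality $\int k^2\ge4\pi$ to each component. If $m\ge3$, put $u=\rho^{(m-2)/2}$. Since $x^{(m-2)/m}$ is strictly subadditive, it suffices to show for connected $\Sigma$ that
\[
\mu:=\inf\Big\{\int_\Sigma\Big(\tfrac4{m(m-2)}|\nabla u|^2+k^2u^2\Big):\ \|u\|_{L^{2m/(m-2)}}=1\Big\}\ge\sigma_m^{2/m}.
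\]
Suppose not. We have $\mu>0$ because $k\not\equiv0$. By Aubin's theorem \cite{Au}, an infimum below $\sigma_m^{2/m}$ is attained by a smooth positive function. For a suitable multiple $u$ of it, $\varphi=u^{-2/(m-2)}$ satisfies
\begin{equation}\label{EL}
\frac2m\varphi\Delta\varphi-|\nabla\varphi|^2+k^2\varphi^2=1,\qquad\int_\Sigma\varphi^{-m}=\mu^{m/2}<\sigma_m .
\end{equation}

Given $\xi\in\R^{m+1}$, minimize $\varphi(x)-\langle\xi,x\rangle$ over $\Sigma$. At a minimum point we have $\xi=\nabla\varphi+t\nu$ for some $t\in\R$, and $\nabla^2\varphi+t\,\II\ge0$. There the Jacobian of $(x,t)\mapsto\nabla\varphi+t\nu$ satisfies
\[
0\le\det(\nabla^2\varphi+t\,\II)\le\Big(\frac{\Delta\varphi}m+tk\Big)_+^m=\Big(\frac{\ell^2}{2\varphi}\Big)^m(1-c^2+2cz)_+^m ,
\]
where $\ell^2=1+|\nabla\varphi|^2$, $z=t/\ell$ and $c=k\varphi/\ell$. Put
\[
I(c)=\int_\R(1-c^2+2cz)_+^m(1+z^2)^{-m-\frac12}dz .
\]
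Since $\int_{\R^m}(1+|x|^2)^{-m}dx=2^{-m}\sigma_m$, Fubini's theorem and the area formula give
\begin{equation}\label{ABP}
2^{-m}\sigma_mI(0)=\int_{\R^{m+1}}(1+|\xi|^2)^{-m-\frac12}d\xi\le\int_\Sigma(2\varphi)^{-m}I(c).
\end{equation}
With $z=\sinh s$ and $\beta=(\sinh s-c)/\cosh s$ we have $I(c)=\int(1-\beta^2)_+^m\,ds$. The set where $|\beta|<1$ is parametrized bijectively and increasingly by
\[
s=\operatorname{artanh}\beta+\operatorname{arsinh}\big(c/\sqrt{1-\beta^2}\big),\qquad -1<\beta<1 .
\]
The derivative of the second term is odd in $\beta$. Hence $I(c)=\int_{-1}^1(1-\beta^2)^{m-1}d\beta$ for every $c$, and \eqref{ABP} contradicts \eqref{EL}.
\end{proof}

\section{Ends of LCF manifolds with finite total curvature}

Let $\mathcal Q$ be the span of $1,x_1,\dots,x_n,|x|^2$. On a ball $B\subset\R^n$, for $1<q<\infty$,
\begin{align}
\inf_{Q\in\mathcal Q}\|f-Q\|_{W^{2,q}(B)}&\le C\|(\nabla^2f)^\circ\|_{L^q(B)},\label{korn1}\\
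\|f\|_{W^{2,q}(B)}&\le C\big(\|(\nabla^2f)^\circ\|_{L^q(B)}+\|f\|_{L^1(\frac12B)}\big).\label{korn2}
\end{align}
These are cases of the conformal Korn inequality. The first follows from the identity $\operatorname{div}(\nabla^2f)^\circ=\frac{n-1}n\nabla\Delta f$, Ne\v cas' inequality $\inf_{c\in\R}\|F-c\|_{L^q}\le C\|\nabla F\|_{W^{-1,q}}$ for $F=\Delta f$, and Poincar\'e's inequality. The second follows because $\dim\mathcal Q<\infty$.

\begin{lemma}\label{lem-cpt}
Let $g_j=w_j^{-2}|dx|^2$ be smooth metrics on an open ball $B$ such that $\int_B(|E|+R_-)^{n/2}dv_{g_j}\to0$.

$(i)$ After passing to a subsequence and multiplying by positive constants, $w_j\to Q$ in $L^1(B)$. Here $Q$ is a positive constant, or $Q=a|x-x_*|^2+c$ with $a>0$, $c\ge0$.

$(ii)$ If moreover $Q>0$ on $\overline B$, then $\log(w_j/Q)\to0$ in $W^{1,n}(B)$, and $B$ has finite $g_j$-diameter for large $j$.
\end{lemma}

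\begin{proof}
We may assume that $B=B_1$, where $B_r=\{|x|<r\}$.

$(i)$ Take $q=\frac{2n}{n+2}$ and normalize $\int_{B_{1/2}}w_j=1$. By the H\"older and Sobolev inequalities,
\[
\|(\nabla^2w_j)^\circ\|_{L^q}\le C\|V_j\|_{L^{n/2}}\|w_j\|_{W^{2,q}} .
\]
Apply \eqref{korn2} on $B_r$, absorb this term, and let $r\uparrow1$. This bounds $w_j$ in $W^{2,q}(B)$. By \eqref{korn1}, a subsequence converges in $W^{2,q}(B)$ to some $Q=a|x|^2+\langle b,x\rangle+c'$, which is nonzero and nonnegative on $B$. By \eqref{conf}, $R_{g_j}\to n(n-1)(4ac'-|b|^2)$ in $L^1(B,dx)$. By H\"older's inequality, $(R_{g_j})_-\to0$ in $L^1(B,dx)$. So $4ac'\ge|b|^2$, and $Q$ has the stated form.

$(ii)$ Let $\Theta(w,r)=\int_{B_r}|w-\bar w_r|\big/\int_{B_r}w$, where $\bar w_r$ is the mean of $w$ on $B_r$. We claim that
\begin{equation}\label{osc}
\Theta(w_j,r_j)\to0\quad\text{whenever }r_j\to0 .
\end{equation}
Otherwise $\Theta(w_j,r_j)>\eta$ along a subsequence, for some $0<\eta<\Theta(|x|^2,1)$. As $Q(0)>0$, there is $r_0$ with $\Theta(Q,r)<\eta/2$ for $r\le r_0$. Let $t_j$ be the largest $r\le r_0$ with $\Theta(w_j,r)=\eta$. Then $t_j\to0$. By $(i)$, suitable multiples of $w_j(t_j\,\cdot)$ subconverge in $L^1_{loc}(\R^n)$ to a polynomial $Q'$ as in $(i)$, with $\Theta(Q',r)\le\Theta(Q',1)=\eta$ for $r\ge1$. Thus $Q'$ is not constant, and so $\Theta(Q',r)\to\Theta(|x|^2,1)>\eta$ as $r\to\infty$. This contradiction proves \eqref{osc}.

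The functions $f_j=\log(w_j/Q)$ satisfy
\begin{equation}\label{logeq}
|(\nabla^2f_j)^\circ|\le|V_j|+|\nabla f_j|^2+C_Q|\nabla f_j| .
\end{equation}
Suppose that along a subsequence $\|\nabla f_j\|_{L^n(B_{r_j})}=\eta>0$ for some $r_j<1$. Let $F_j$ be $f_j(r_j\,\cdot)$ minus its mean on $B$. Then $F_j$ is bounded in $W^{1,n}(B)$. It tends to $0$ in $L^1$, by \eqref{osc} along subsequences with $r_j\to0$, and by $w_j\to Q$ along those with $\inf r_j>0$. By \eqref{korn2} and \eqref{logeq}, $F_j$ is bounded in $W^{2,n/2}(B)$, so $\nabla F_j\to0$ in $L^{n/2}$ by Rellich's theorem. The same two inequalities now give
\[
\eta=\|\nabla F_j\|_{L^n}\le C(n)\|F_j\|_{W^{2,n/2}}\le C'(n)\eta^2+o(1).
\]
This is impossible for small $\eta$. Hence $\|\nabla f_j\|_{L^n(B)}\to0$, and $f_j\to0$ in $W^{1,n}(B)$.

By Trudinger's inequality, $1/w_j\in L^{2n}(B)$ for large $j$. The $g_j$-distance from the center has Euclidean gradient at most $1/w_j$, so it is bounded by Morrey's inequality.
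\end{proof}

\begin{theorem}\label{thm-str}
Assume \eqref{H}. Then $\Phi$ is a diffeomorphism onto $\Sp^n\setminus\{p_1,\dots,p_N\}$ for some $N\ge1$. In stereographic coordinates with $p_i=\infty$ we have $g=e^{2\psi}|dx|^2$, with $\nabla\psi\in L^n$ near infinity. Moreover $\Ric\in L^{n/2}(M)$.
\end{theorem}

\begin{proof}
Let $\overline M$ be the completion of $M$ for the distance $d_0$ of $\Phi^*g_{\Sp^n}$, and let $\partial M=\overline M\setminus M$. Fix $\zeta\in\partial M$ and stereographic coordinates centered at the limit of $\Phi$ at $\zeta$. The integral \eqref{H} over the $d_0$-ball of radius $r$ about $\zeta$ tends to $0$ with $r$.

A \emph{lift} of a connected open set $D\subset\R^n$ is a continuous map $s:D\to M$ with $\Phi\circ s=\mathrm{id}$. It is determined by its value at one point. We write $s^*g=w^{-2}|dx|^2$. A lift of a ball $B$ extends continuously to a map $\overline B\to\overline M$. If the image lies in $M$, the lift continues to a larger concentric ball. Otherwise some $\xi\in\partial B$ is sent to a point $\hat\xi\in\partial M$, and we say that $B$ \emph{touches at} $\xi$.

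\emph{Step 1.} We claim that there is $\varepsilon>0$ with the following property. Let a ball of radius $r<\varepsilon$ touch at $\xi$, with $d_0(\hat\xi,\zeta)<\varepsilon$. Then the annulus $\{r/4<|x-\xi|<8r\}$ has a lift that agrees with $s$ along the diameter through $\xi$. We also claim that the $L^n$ norm of $\nabla\log(w/|x-\xi|^2)$ on this annulus tends to $0$ with $r+d_0(\hat\xi,\zeta)$.

It suffices to take a sequence of touching balls with $r_j+d_0(\hat\xi_j,\zeta)\to0$ and to prove both conclusions along a subsequence. After similarities, $\xi_j=0$ and the ball is the unit ball $B$ centered at a fixed unit vector $e_0$. Lemma \ref{lem-cpt}$(i)$ gives $w_j\to Q$ on $B$ after normalization. If $Q(0)>0$, apply Lemma \ref{lem-cpt}$(ii)$ to a small ball $B'\subset B$ with $0\in\partial B'$. Then $s_j(B')$ is $g$-bounded, and so relatively compact in $M$ by completeness. This contradicts $\hat\xi_j\in\partial M$. Hence $Q=a|x|^2$.

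Let $B'\subset B''$ be concentric balls with $0\notin\overline{B''}$, and suppose that $s_j$ has been continued to $B'$, with $w_j\to Q$ there. Let $B^{(j)}\subset B''$ be the largest concentric ball to which $s_j$ continues. The sets $s_j(B^{(j)})$ shrink to $\zeta$. So Lemma \ref{lem-cpt} applies after dilating $B^{(j)}$ to a fixed ball, and the limit is again $Q$, since a polynomial is determined by its values on $B'$. By part $(ii)$, $s_j(B^{(j)})$ is relatively compact in $M$ for large $j$. Therefore $B^{(j)}=B''$, and $\log(w_j/Q)\to0$ in $W^{1,n}(B'')$. Finitely many such steps continue $s_j$ from a ball to any overlapping ball whose closure omits $0$.

Let $e_0,\dots,e_n$ be the vertices of a regular simplex centered at $0$. The half-spaces $\{\langle x,e_i\rangle>0\}$ cover $\R^n\setminus\{0\}$, and any three of them meet because $n\ge3$. Choose balls $D_i$ compactly contained in them, so large that they cover $\{1/4\le|x|\le8\}$, any three of them meet, and $D_0$ contains the segment $[e_0/4,2e_0]$. Continue $s_j$ from $B$ to $D_0$, and from $D_0$ to each $D_i$. The lifts of $D_i$ and $D_l$ agree on $D_0\cap D_i\cap D_l$, and hence on the convex set $D_i\cap D_l$. This proves the claims.

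\emph{Step 2.} Take $y\in M$ close to $\zeta$. The largest ball centered at $\Phi(y)$ that has a lift through $y$ has radius $r=O(d_0(y,\zeta))$. It touches at some $\xi$, and $d_0(\hat\xi,\zeta)=O(d_0(y,\zeta))$. Apply Step 1 to the balls of radii $2^{-i}r$, $i\ge0$, inside it and tangent at $\xi$. The lifts of the annuli agree on overlaps, and give a lift of $\{0<|x-\xi|<8r\}$. This set contains a ball of radius $2r$ touching at $\xi$, so we may repeat the argument. We end with a lift of $\{0<|x-\xi|<\varepsilon\}$.

A path in $M$ can leave the image of this lift only over $|x-\xi|=\varepsilon$. So the image, together with $\hat\xi$, contains a ball of $\overline M$ about $\hat\xi$ whose radius does not depend on $y$. If $y$ is close enough to $\zeta$, it follows that $\zeta=\hat\xi$.

Thus $\partial M$ is discrete, $\overline M$ is a complete Riemannian manifold, and $\Phi$ extends to a local isometry $\overline M\to\Sp^n$. This map is a covering, hence a diffeomorphism, and $\partial M$ is finite. After inversion about $\xi$ we have $\psi=\log(|x-\xi|^2/w)$, so Step 1 gives
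\begin{equation}\label{annuli}
\|\nabla\psi\|_{L^n(\{r<|x|<2r\})}\to0\quad\text{as }r\to\infty .
\end{equation}

\emph{Step 3.} Let $X=\chi\nabla\psi$, where $0\le\chi\le1$, $\chi=1$ on $\{2r_0\le|x|\le r\}$, $\chi$ is supported in $\{r_0\le|x|\le2r\}$, and $|\nabla\chi|\le C/|x|$. By Calder\'on--Zygmund theory, the $L^{n/2}$ norm of $\nabla X$ is controlled by that of its trace-free symmetric part. Since $(\nabla^2\psi)^\circ=(d\psi\otimes d\psi)^\circ-V$, we obtain from \eqref{H} and \eqref{annuli}
\[
\|\nabla X\|_{L^{n/2}}\le C+C(n)\big\||X||\nabla\psi|\big\|_{L^{n/2}},
\]
with $C$ independent of $r$. Apply the H\"older and Sobolev inequalities on each dyadic annulus, sum, and use Hardy's inequality. This gives
\[
\big\||X||\nabla\psi|\big\|_{L^{n/2}}\le C(n)\eta\big\||\nabla X|+|X|/|x|\big\|_{L^{n/2}}\le C'(n)\eta\|\nabla X\|_{L^{n/2}},
\]
where $\eta$ is the supremum of the norms \eqref{annuli} beyond $r_0$. Fix $r_0$ large, absorb this term and let $r\to\infty$. We get $\nabla^2\psi\in L^{n/2}$ and, by Sobolev's inequality, $\nabla\psi\in L^n$ near infinity. Hence $\Ric\in L^{n/2}(M)$.
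\end{proof}

In particular, \eqref{H} implies \eqref{sob}. The following consequence is standard (cf. \cite{LT,CSZ}).

\begin{lemma}\label{lem-h}
Assume \eqref{H}. For every $(c_1,\dots,c_N)\in\R^N$ there is a unique harmonic function $h$ on $M$ that tends to $c_i$ at $p_i$ for each $i$. It satisfies $dh\in L^2$.
\end{lemma}

\begin{proof}
Let $h_0$ be smooth and equal to $c_i$ near $p_i$. Minimize $\int_M|\nabla(h_0+f)|^2dv$ over the completion of $C_0^\infty(M)$ in the Dirichlet norm. By \eqref{sob} the minimizer $f$ lies in $L^{2n/(n-2)}$. It is harmonic outside a compact set, so Moser iteration on unit balls shows that $f\to0$ at infinity. Take $h=h_0+f$. Uniqueness follows from the maximum principle.
\end{proof}

\section{A monotonicity formula and sharp curvature inequalities}

\begin{theorem}\label{thm-sharp}
Assume \eqref{H}, and suppose that $M$ has at least two ends. Then for every $0<\lambda\le2$,
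\begin{equation}\label{sharp}
\int_M\Big(R-\big(2+\tfrac2\lambda\big)\Ric_{\min}\Big)_+^{n/2}dv\ge\frac1\lambda\big(n(n-1)\big)^{n/2}\sigma_n .
\end{equation}
Equality holds if and only if $g$ is homothetic to $g_\lambda$.
\end{theorem}

\begin{proof}
Put $\theta=\frac{\lambda(m-1)}2\le m-1$ and $F=\frac\lambda{2m}\big(R-(2+\frac2\lambda)\Ric_{\min}\big)_+$. For every unit vector $\nu$,
\begin{equation}\label{Fnu}
\theta K_\nu-\frac1m\Ric(\nu,\nu)\le F .
\end{equation}
The inequality \eqref{sharp} is equivalent to $\int_MF^{n/2}dv\ge c_\lambda\sigma_n$, where $c_\lambda=(n/2)^{n/2}\lambda^{n/2-1}$.

By Lemma \ref{lem-h} there is a harmonic function $h$ with $dh\in L^2$ that tends to $0$ at $p_1$ and to a constant $b>0$ at the other ends. The map $h:M\to(0,b)$ is proper, so the flux $\int_{\Sigma_\tau}|\nabla h|$ is the same for all regular levels $\Sigma_\tau=\{h=\tau\}$. Choose $b$ so that this flux is $\sigma_m$. Put $\nu=\nabla h/|\nabla h|$, $\rho=|\nabla h|^{1/m}$ and $U=\rho^{m-1}$. For regular values $\tau$, and so for almost all $\tau$, define
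\[
[f]=\frac1{\sigma_m}\int_{\Sigma_\tau}f\rho^{m-2},\qquad
P^2=\frac1{\sigma_m}\int_{\Sigma_\tau}U^2\rho^m,\qquad
J=\frac1{\sigma_m}\int_{\Sigma_\tau}F^{n/2}\rho^{-m},
\]
with $P>0$, and let $G=[\,|\nabla^\Sigma\log\rho|^2]$. By the co-area formula and Theorem \ref{thm-str},
\begin{equation}\label{coarea}
\sigma_m\int_0^bJ\,d\tau\le\int_MF^{n/2}dv<\infty .
\end{equation}

\emph{Step 1: a differential inequality.} Where $f=|\nabla h|$ is positive, we have $\partial_\nu f=-mkf$ and $|\nabla^2h|^2=(\partial_\nu f)^2+2|\nabla^\Sigma f|^2+f^2|\II|^2$. Bochner's formula then gives
\begin{equation}\label{boch}
\frac12\Delta U^2=(m-1)U^2\Big((m-1)k^2+2(m-1)|\nabla^\Sigma\log\rho|^2+\frac{|\II^\circ|^2+\Ric(\nu,\nu)}m\Big).
\end{equation}
Let $\Gamma$ be the right-hand side, extended by $0$ to the critical set. It is locally bounded below. The function $U^2=|\nabla h|^{2(m-1)/m}$ is locally Lipschitz, since $m\ge2$. Test \eqref{boch} with $\phi\,\chi_i(U^2)$, where $0\le\phi\in C_0^\infty(M)$, and the $\chi_i$ are nondecreasing, vanish near $0$ and increase to $1$ on $(0,\infty)$. The term containing $\chi_i'$ has a favorable sign, and in the limit
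\[
\int_M\phi\,\Gamma\,dv\le\frac12\int_MU^2\Delta\phi\,dv .
\]
Take $\phi=\phi_0(h)$, for which $\Delta\phi=\phi_0''(h)|\nabla h|^2$. By the co-area formula,
\begin{equation}\label{Wpp}
\frac12(P^2)''\ge(m-1)\Big((m-1)[k^2]+2(m-1)G+\frac1m\big[|\II^\circ|^2+\Ric(\nu,\nu)\big]\Big)
\end{equation}
as distributions on $(0,b)$, with a locally integrable right-hand side. So $P^2$ has a locally Lipschitz representative, whose derivative has locally bounded variation. By Hopf's lemma every level of $h$ contains a regular point, and hence this representative is positive everywhere.

Define $y=-P'/(m-1)$, and take its right-continuous representative. Since $h$ is harmonic, $(P^2)'=\sigma_m^{-1}\int_{\Sigma_\tau}\partial_\nu U^2$ almost everywhere. Thus $y=(\sigma_mP)^{-1}\int_{\Sigma_\tau}k\rho^{2m-2}$, and the Cauchy--Schwarz inequality gives $y^2\le[k^2]$. We can write \eqref{Wpp} as
\[
Py'+(m-1)\big([k^2]-y^2\big)+2(m-1)G+\frac1m[|\II^\circ|^2]\le-\frac1m[\Ric(\nu,\nu)] .
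\]
By Theorem \ref{thm-str}, Lemma \ref{lem-MS} applies to $\Sigma_\tau$, and gives $1-[k^2]-G\le[K_\nu]$. Add $\theta$ times this inequality and use \eqref{Fnu}. Since $\theta\le m-1$, we obtain
\begin{equation}\label{ode0}
Py'+\theta(1-y^2)+(m-1)G+\frac1m[|\II^\circ|^2]\le[F].
\end{equation}
The measure $\rho^m/\sigma_m$ has mass one on $\Sigma_\tau$, so the H\"older and Jensen inequalities give
\[
[F]\le J^{2/n}\Big(\frac1{\sigma_m}\int_{\Sigma_\tau}\rho^{m+2}\Big)^{\frac{n-2}n}\le J^{2/n}\big(P^{\frac2{n-2}}\big)^{\frac{n-2}n}.
\]
Therefore, as measures on $(0,b)$,
\begin{equation}\label{ode}
Py'+\theta(1-y^2)\le(PJ)^{2/n}.
\end{equation}
In particular the singular part of $y'$ is nonpositive.

\emph{Step 2: the monotonicity formula.} For $\alpha,\beta\ge0$, the arithmetic--geometric mean inequality with weights $\frac2n$ and $\frac{n-2}n$ gives
\begin{equation}\label{amgm}
(\alpha+\theta\beta)^{n/2}\ge c_\lambda\,\alpha\,\beta^{(n-2)/2},
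\end{equation}
with equality only if $\alpha=\lambda\beta$. Let $\Psi(s)=\int_0^s(1-z^2)_+^{(n-2)/2}dz$. At points where $|y|<1$ and the density of $y'$ is positive, apply \eqref{amgm} with $\alpha=Py'$ and $\beta=1-y^2$. By \eqref{ode} and the chain rule for functions of bounded variation,
\begin{equation}\label{mono}
\tau\longmapsto\int_0^\tau J-c_\lambda\Psi(y(\tau))\quad\text{is nondecreasing}.
\end{equation}

\emph{Step 3: behavior at the ends.} We show that
\begin{equation}\label{limits}
\limsup_{\tau\to b}y\ge1,\qquad\liminf_{\tau\to0}y\le-1 .
\end{equation}
Replacing $h$ by $b-h$ exchanges the two assertions, so we prove the first.

With $f=|\nabla h|\in L^2$ and a cut-off function $\eta$, the Bochner and Kato inequalities give
\[
\int_M|\nabla(\eta f)|^2dv\le\int_M|\Ric|\eta^2f^2dv+\int_Mf^2|\nabla\eta|^2dv .
\]
Outside a compact set the $L^{n/2}$ norm of $\Ric$ is small, and that part of the first integral on the right is absorbed by \eqref{sob}. Hence $\int_M|\nabla(\eta f)|^2dv$ stays bounded as $\eta\uparrow1$ with $|\nabla\eta|\le1$. The positive harmonic function $b-h$ gives the Hardy inequality $\int_M\phi^2f^2(b-h)^{-2}dv\le4\int_M|\nabla\phi|^2dv$. Taking $\phi=\eta f$ and using Jensen's inequality, we get
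\[
\sigma_m\int_0^b\frac{P^{2m/(m-1)}}{(b-\tau)^2}d\tau\le\int_M\frac{f^4}{(b-h)^2}dv<\infty .
\]
Thus $\liminf_{\tau\to b}P=0$.

Suppose that $y\le1-\delta$ near $b$, with $\delta>0$. Introduce $t$ by $dt=d\tau/P$, and let $t\to T$ as $\tau\to b$. Then
\[
\frac d{dt}\log P=-(m-1)y,\qquad \frac{dy}{dt}+\theta(1-y^2)\le e:=(PJ)^{2/n},
\]
and $e\in L^{n/2}(dt)$ by \eqref{coarea}. If $T<\infty$, then $\log P$ is bounded below near $T$, which is impossible. If $T=\infty$, then $z=(1+y)_+$ satisfies $dz/dt+\theta\delta z\le e$ for large $t$, so $z\to0$. Then $y$ is eventually negative and $P$ is eventually increasing, which is again impossible. This proves \eqref{limits}.

Since $\Psi(1)-\Psi(-1)=\sigma_n/\sigma_m$, the inequality $\int_MF^{n/2}dv\ge c_\lambda\sigma_n$ follows from \eqref{coarea}, \eqref{mono} and \eqref{limits}.

\emph{Step 4: equality.} For $g_\lambda$ we have $R-(2+\frac2\lambda)\Ric_{\min}=n(n-1)K$, so equality holds by \eqref{modelcurv}.

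Conversely, assume equality. Then the function in \eqref{mono} is constant, so $\Psi(y)$ is absolutely continuous and nondecreasing. Hence $\{|y|<1\}$ is a nonempty open interval. On it $y$ is locally absolutely continuous, and equality holds almost everywhere in \eqref{ode0}, \eqref{ode} and \eqref{amgm}. Thus $Py'=\lambda(1-y^2)$, that is, $y=\tanh(\lambda t)$ after a translation of $t$. Since $t$ is finite on $(0,b)$, the interval is all of $(0,b)$.

For almost every $\tau$ we now have $G=0$, $\II^\circ=0$, and equality in Lemma \ref{lem-MS}. So $\Sigma_\tau$ is connected and $\rho^{m-1}=P(\tau)$ on it. By continuity $\rho^{m-1}=P(h)$ on $M$. Therefore $h$ has no critical point, and every level is umbilic with constant $k=-\partial_\nu\log\rho$. It follows that $g=\rho^{-2}(dt^2+g_\Sigma)$ on $\R\times\Sigma$, where $\Sigma$ is closed and simply connected and $g_\Sigma$ has volume $\sigma_m$. As $g$ is LCF, $g_\Sigma$ has constant curvature, so it is the unit sphere. Finally, $\frac d{dt}\log\rho=-\tanh(\lambda t)$ shows that $g$ is a constant multiple of $g_\lambda$.
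\end{proof}

\begin{remark}
The value $\lambda=1$ corresponds to the usual combination of the Bochner formula with the Yamabe inequality on $M$; compare \cite{Gu,BC} for closed manifolds. The values needed below equal $1$ only when $n=4$.
\end{remark}

\section{Vanishing theorems under optimal integral conditions}

\begin{theorem}\label{thm-finite}
Let $(M^n,g)$, $n\ge3$, be a complete non-compact, simply connected LCF manifold with $\int_M(|E|+R_-)^{n/2}dv<\infty$. Then $M$ has a finite number $N$ of ends.

$(i)$ If $0\le p\le n$ and $p\ne1,n-1$, every harmonic $p$-form satisfying \eqref{growth} is zero.

$(ii)$ If $p=1$ or $p=n-1$, every harmonic $p$-form satisfying \eqref{growth} lies in $L^2$, and $\dim H^p(L^2(M))=N-1$.
\end{theorem}

\begin{proof}
Let $\omega$ be harmonic and satisfy \eqref{growth}. Integration by parts against a cut-off function $\eta$ gives
\[
\int_M\eta^2(|d\omega|^2+|\delta\omega|^2)dv\le C\int_M|\nabla\eta|^2|\omega|^2dv ,
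\]
so $\omega$ is closed and coclosed. Using the Hodge star we may assume that $p\le n/2$, and hence $p\le n-2$. We first prove that $\omega=0$, assuming when $p=1$ that the flux of $\omega$ through each end is zero.

Use the coordinates of Theorem \ref{thm-str} on each end, and let $\bar\psi(r)$ be the mean of $\psi$ on $\{r<|x|<2r\}$. As $r\to\infty$, $\psi(r\,\cdot)-\bar\psi(r)\to0$ in $W^{1,n}_{loc}(\R^n\setminus\{0\})$. So $\bar\psi(r)=o(\log r)$, and by Trudinger's inequality
\begin{equation}\label{weights}
e^{\pm(\psi(r\,\cdot)-\bar\psi(r))}\to1\quad\text{in }L^s_{loc}(\R^n\setminus\{0\})\text{ for all }s<\infty .
\end{equation}
Let $M_r$ be $M$ with the sets $\{|x|>r\}$ removed from all the ends, and put $\mathcal E(r)=\int_{M_r}|\omega|^2dv$. By \eqref{weights} and Morrey's inequality, $M_r$ has volume $r^{n+o(1)}$ and diameter at most $r^{1+o(1)}$. Hence \eqref{growth} implies
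\begin{equation}\label{slow}
\liminf_{r\to\infty}r^{-5/2}\mathcal E(r)=0 .
\end{equation}
This settles the case $p=0$, in which $\omega$ is constant.

Let $p\ge1$ and suppose that $\omega\ne0$. By \eqref{slow} there are $r_j\to\infty$ with $\mathcal E(2r_j)\le2^{5/2}\mathcal E(r_j)$. On each end put $a_j=e^{(n-2p)(\psi(r_j\,\cdot)-\bar\psi(r_j))}$. Let $\omega_j$ be the pull-back of $\omega$ by $x\mapsto r_jx$, multiplied by a constant so that $a_j|\omega_j|^2dx$ is the pull-back of $|\omega|^2dv/\mathcal E(r_j)$. Write $*$ for the Euclidean Hodge star and $\sum$ for the sum over the ends. Then
\[
d\omega_j=0,\qquad d(a_j*\omega_j)=0,\qquad\sum\int_{|x|<2}a_j|\omega_j|^2dx\le2^{5/2},
\]
on domains that exhaust $B_2\setminus\{0\}$. A subsequence of $a_j^{1/2}\omega_j$ converges weakly in $L^2_{loc}(B_2\setminus\{0\})$ to a form $\omega_\infty\in L^2(B_2)$. By \eqref{weights}, both $\omega_j$ and $a_j\omega_j$ converge weakly to $\omega_\infty$ in $L^q_{loc}$ for $1<q<2$. So $\omega_\infty$ is closed and coclosed off the origin, and hence on $B_2$, since a point has zero capacity. Its components are harmonic, so $|\omega_\infty|^2$ is subharmonic. Since $n\ge3$, we can fix $t\in(1,2)$ such that
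\begin{equation}\label{less1}
\sum\int_{B_t}|\omega_\infty|^2dx\le(t/2)^n2^{5/2}<1 .
\end{equation}

Let $\chi\in C_0^\infty(B_t)$ be radial, with $0\le\chi\le1$ and $\chi=1$ near $\overline{B_1}$, and let $A=\{1<|x|<t\}$. The functions $\chi(x/r_j)$ on the ends extend by $1$ to a cut-off function $\chi_j$ on $M$. A finitely punctured sphere has no de Rham cohomology in degrees $1,\dots,n-2$. So $\omega=d\alpha$, and
\begin{equation}\label{stokes}
\mathcal E(r_j)\le\int_M\chi_j|\omega|^2dv=-\sum\int_{r_jA}d\chi_j\wedge\alpha\wedge*_g\omega .
\end{equation}
In each term we may replace $\alpha$ by any other primitive of $\omega$ on $r_jA$. Indeed, for $p\ge2$ the difference is exact on the annulus. For $p=1$ it is a constant, which multiplies a zero flux.

Fix $\frac{2n}{n+1}<q<2$. The Hodge--Morrey decomposition \cite{Sc} provides primitives $\alpha_j$ of the exact forms $\omega_j$ on $A$ with $\|\alpha_j\|_{W^{1,q}(A)}\le C\|\omega_j\|_{L^q(A)}$. A subsequence converges strongly in $L^{q/(q-1)}(A)$ to a primitive $\alpha_\infty$ of $\omega_\infty$. Thus \eqref{stokes} gives
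\[
1\le-\sum\int_Ad\chi\wedge\alpha_j\wedge a_j{*\omega_j}\longrightarrow-\sum\int_Ad\chi\wedge\alpha_\infty\wedge*\omega_\infty=\sum\int\chi|\omega_\infty|^2dx .
\]
The last equality is the same Stokes argument on $B_2$. This contradicts \eqref{less1}. Hence $\omega=0$, and $(i)$ follows.

The differentials of the functions of Lemma \ref{lem-h} form a subspace of $H^1(L^2(M))$ of dimension $N-1$. The $N$ fluxes of a coclosed $1$-form have sum zero. By what we have proved, the flux map is injective on this subspace, and so it maps it onto the hyperplane of vectors with sum zero. Given any harmonic $1$-form $\omega$ with \eqref{growth}, choose $dh$ with the same fluxes. Then $\omega-dh$ satisfies \eqref{growth} and has zero fluxes, so $\omega=dh$. This proves $(ii)$.
\end{proof}

\begin{theorem}\label{thm-Ric}
Let $(M^n,g)$, $n\ge3$, be a complete non-compact, simply connected LCF manifold with
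\[
\int_M|\Ric|^{n/2}dv\le A_n=\frac{n}{2(n-2)}\big((n-2)\sqrt{n-1}\,\big)^{n/2}\sigma_n .
\]
Then one of the following holds.

$(a)$ $M$ has one end, and for every $0\le p\le n$ each harmonic $p$-form satisfying \eqref{growth} is zero. In particular $H^p(L^2(M))=\{0\}$.

$(b)$ $g$ is homothetic to $g_\lambda$ with $\lambda=\frac{2(n-2)}n$. In this case $\int_M|\Ric|^{n/2}dv=A_n$ and $\dim H^1(L^2(M))=1$.
\end{theorem}

\begin{proof}
Condition \eqref{H} holds. If $N=1$, Theorem \ref{thm-finite} gives $(a)$. Let $N\ge2$ and $\lambda=\frac{2(n-2)}n<2$. The Cauchy--Schwarz inequality for the Ricci eigenvalues gives
\[
R-\big(2+\tfrac2\lambda\big)\Ric_{\min}\le\Big(n-1+\big(1+\tfrac2\lambda\big)^2\Big)^{1/2}|\Ric|=\frac{n\sqrt{n-1}}{n-2}|\Ric| .
\]
So the hypothesis forces equality in \eqref{sharp}, and $g$ is homothetic to $g_\lambda$. For this metric $|\Ric|=(n-2)\sqrt{n-1}\,K$. Now $(b)$ follows from \eqref{modelcurv} and Theorem \ref{thm-finite}$(ii)$.
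\end{proof}

\begin{theorem}\label{thm-E}
Let $(M^n,g)$, $n\ge3$, be a complete non-compact, simply connected LCF manifold. Assume one of the following:

$(i)$ $R_-\in L^{n/2}(M)$ and $\int_M|E|^{n/2}dv\le B_n=\frac{n-2}2(n(n-1))^{n/4}\sigma_n$;

$(ii)$ $n=3$, $R\ge0$ and $\int_M|E|^{3/2}dv\le2(3/2)^{3/4}\sigma_3$.

\noindent Then conclusion $(a)$ of Theorem \ref{thm-Ric} holds, unless $g$ is homothetic to $g_{2/(n-2)}$ in case $(i)$, or to the Schwarzschild metric $g_{1/2}$ in case $(ii)$. These metrics attain the respective bounds. The first has $R\ge0$ when $n\ge4$, and the second has $R=0$.
\end{theorem}

\begin{proof}
The lowest eigenvalue of $E$ satisfies $E_{\min}\ge-\sqrt{(n-1)/n}\,|E|$. In case $(i)$ take $\lambda=\frac2{n-2}\le2$, so that
\[
R-\big(2+\tfrac2\lambda\big)\Ric_{\min}=-nE_{\min}\le\sqrt{n(n-1)}\,|E| .
\]
In case $(ii)$ take $\lambda=\frac12$, so that
\[
R-6\Ric_{\min}=-R-6E_{\min}\le2\sqrt6\,|E| .
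\]
Both are equalities for the corresponding $g_\lambda$. Now argue as in Theorem \ref{thm-Ric}. The sign of $R$ is given by \eqref{modelcurv}.
\end{proof}

\begin{remark}
For $p=1$ and $n\ge5$, the hypothesis of \cite[Theorems 4.3 and 6.2]{DLW} is $R\ge0$ and $\int_M|E|^{n/2}dv<\frac2{n-2}B_n$. For $n=4$ we have $A_4=B_4=32\pi^2$. Once $M$ is known to be a punctured sphere, this value can also be read from the Gauss--Bonnet formula of Li and Wang \cite{LW}.
\end{remark}

\begin{remark}
Some hypothesis on $R$ is needed in Theorems \ref{thm-finite} and \ref{thm-E}: even-dimensional hyperbolic space has $E=0$ and $H^{n/2}(L^2)\ne\{0\}$. The parallel forms of the flat manifold $\R\times T^{n-1}$ satisfy \eqref{growth}, so simple connectivity cannot be omitted either.
\end{remark}

\section{Vanishing theorems on LCF manifolds with nonnegative scalar curvature}

We use the Liouville theorem of Schoen and Yau \cite{SY}, whose remaining cases were settled by Lesourd, Unger and Yau \cite{LUY} and by Chodosh and Li \cite{ChL}. It states that if $M^n$, $n\ge3$, is complete with $R\ge0$, then any conformal map $\Phi:M\to\Sp^n$ is injective, and $\partial\Phi(M)$ has zero Newtonian capacity. Such a set does not separate $\Sp^n$, so it is the whole complement of $\Phi(M)$.

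\begin{theorem}\label{thm-range}
Let $(M^n,g)$, $n\ge3$, be a complete non-compact, simply connected LCF manifold with $R\ge0$. Then
\[
H^p(L^2(M))=\{0\}\qquad\text{for }\ \frac{n+2}4\le p\le\frac{3n-2}4 .
\]
\end{theorem}

\begin{proof}
The range is empty for $n=3$, so let $n\ge4$. By duality we may assume that $p\le n/2$. Project stereographically from a point of $\Phi(M)$. Then $g=u^{4/(n-2)}|dx|^2$ on $\R^n\setminus\Lambda$, where $\Lambda$ is compact and has zero capacity. At infinity $u\asymp|x|^{2-n}$ and $|\nabla u|=O(|x|^{1-n})$. Since $R\ge0$, the positive function $u$ is superharmonic, and it extends to a superharmonic function on $\R^n$.

We claim that $u=+\infty$ on $\Lambda$. Suppose that $u(\xi)<\infty$ for some $\xi\in\Lambda$. The means of $u$ over spheres about $\xi$ are at most $u(\xi)$, and $u^{2/(n-2)}\le1+u$. Also $\Lambda$ has zero $(n-1)$-dimensional measure. So almost every unit segment issuing from $\xi$ misses $\Lambda\setminus\{\xi\}$ and has finite $g$-length, contrary to completeness. This proves the claim. By lower semicontinuity, $u(x)\to\infty$ as $x\to\Lambda$.

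The divergence theorem on $\{u<t\}$ now gives $\int_{\{u=t\}}|\nabla u|\le C$ for all regular values $t$. Let $\chi_L=\phi(L^{-1}\log u)$, where $\phi$ is smooth, equal to $1$ on $(-\infty,1]$ and equal to $0$ on $[2,\infty)$. Then $\chi_L$ vanishes near $\Lambda$ and tends to $1$ off $\Lambda$ as $L\to\infty$. By the co-area formula,
\begin{equation}\label{cap}
\int u|\nabla\chi_L|^2dx\le\frac C{L^2}\int_{e^L}^{e^{2L}}\frac{dt}t=\frac CL .
\end{equation}

Put $\gamma=\frac{2(n-2p)}{n-2}$ and $a=u^\gamma$. The hypothesis on $p$ says that $0\le\gamma\le1$. A form $\omega\in H^p(L^2(M))$ is closed and coclosed. In Euclidean terms,
\[
\int a|\omega|^2dx<\infty,\qquad d\omega=0,\qquad d(a*\omega)=0\quad\text{on }\R^n\setminus\Lambda .
\]
Both $\omega$ and $a\omega$ are locally integrable on $\R^n$, because $a$ and $a^{-1}$ are. On the support of $\nabla\chi_L$ we have $a^{\pm1}\le u$. So \eqref{cap} gives $\int|\nabla\chi_L|(1+a)|\omega|\,dx\to0$, and both equations hold on $\R^n$ in the sense of distributions.

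Since $0\le\gamma\le1$, the weight $a$ is superharmonic. Hence convolution with a radial kernel $\kappa\ge0$ has norm at most $\int\kappa\,dx$ on $L^1(a\,dx)$, and by the Cauchy--Schwarz inequality also on $L^2(a\,dx)$. In particular the Euclidean heat semigroup $T_t$ consists of contractions of both spaces. We have $T_t\omega\to\omega$ as $t\to0$ and $T_t\omega\to0$ as $t\to\infty$ in $L^2(a\,dx)$. Indeed, by density it suffices to check this for smooth compactly supported forms, where it follows from uniform convergence and the $L^1(a\,dx)$ bound.

As $a\ge c(1+|x|)^{2-n}$, the closed form $\omega$ is tempered. Therefore, for $0<\epsilon<t$,
\[
T_\epsilon\omega-T_t\omega=d\alpha,\qquad\alpha=\int_\epsilon^t\delta T_s\omega\,ds ,
\]
where $\delta$ is the Euclidean codifferential. The form $\alpha$ is smooth. It lies in $L^2(a\,dx)$, because the norm of the gradient of the heat kernel is radial and has integral $Cs^{-1/2}$. Cutting $\alpha$ off at infinity and using $d(a*\omega)=0$, we obtain
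\[
\int a\langle T_\epsilon\omega-T_t\omega,\omega\rangle dx=0 .
\]
Letting $\epsilon\to0$ and $t\to\infty$ gives $\omega=0$.
\end{proof}

\begin{proposition}
Let $n\ge3$ and $1\le p<\frac{n+2}4$. There is a complete non-compact, simply connected, scalar flat LCF manifold $M^n$ with $H^p(L^2(M))\cong H^{n-p}(L^2(M))\ne\{0\}$.
\end{proposition}

\begin{proof}
Write points of $\Sp^n$ as $(z,z')\in\R^p\times\R^{n+1-p}$. Let $\Lambda=\{z'=0\}=\Sp^{p-1}$, $M=\Sp^n\setminus\Lambda$ and $s=|z'|$. The map $(z,z'/s)$ identifies $M$ with $B^p\times\Sp^{n-p}$, where $B^p$ is the open unit ball. So $M$ is simply connected. The function
\[
u(x)=\int_\Lambda|x-\xi|^{2-n}d\xi\asymp s^{-(n-p-1)}
\]
is a superposition of Green functions of the conformal Laplacian of $\Sp^n$. Hence $g=u^{4/(n-2)}g_{\Sp^n}$ is scalar flat. It is complete because $2(n-p-1)\ge n-2$.

Let $\eta$ be the pull-back of the volume form of $\Sp^{n-p}$. It is closed, and its norm in the round metric is $s^{-(n-p)}$. Since now $\gamma=\frac{2(n-2p)}{n-2}>1$,
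\[
\int_M|\eta|^2dv=\int_{\Sp^n}s^{-2(n-p)}u^{-\gamma}\le C+C\int_0^{1/2}s^{(\gamma-1)(n-p-1)-1}ds<\infty .
\]
Let $\beta$ be the pull-back of a compactly supported $p$-form on $B^p$ with integral $1$. Then $\beta$ is closed, has compact support, and $\int_M\beta\wedge\eta\ne0$. So $\eta$ is not an $L^2$ limit of differentials of compactly supported forms. Its harmonic part in the Hodge--Kodaira decomposition is therefore nonzero.
\end{proof}

\end{document}
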